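# Optimal failure of the Daugavet property under the real alternative Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu recently constructed a complex Banach space $X$ such that $X_{\mathbb R}$ has the alternative Daugavet property while $\|\mathrm{Id}+T\|\le 41/25$ for one rank-one operator $T$ of norm one. We show that the optimal constant is $\sqrt2$, and that a renorming of $L_1[0,1]$ exhibits this constant at every point of its unit sphere. More generally, we determine all implications among the properties "$\max_{\omega\in A}\|\mathrm{Id}+\omega T\|=1+\|T\|$ for all rank-one $T$", where $A$ is a closed subset of the circle. We also show that the real alternative Daugavet property of a complex space does not imply the strong diameter two property: the optimal lower bound for the diameters of convex combinations of slices is $1+2/\pi$. Finally, we separate a family of norm equalities of Kadets, Martín and Merí.

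## 1. Introduction

All spaces are nonzero and complex, and $X_{\mathbb R}$ denotes the underlying real space. We write $\mathbb T$ for the unit circle, $\mathbb D$ for the closed unit disc, $\mu_n$ for the group of $n$-th roots of unity, and $L_1=L_1([0,1];\mathbb C)$. The operator $f\otimes z$ is $u\mapsto f(u)z$. A *slice* is a set $\{u\in B_X:\operatorname{Re}f(u)>1-\delta\}$ with $f\in S_{X^*}$ and $\delta>0$.

For a nonempty closed set $A\subseteq\mathbb T$, say that $X$ has the *$A$-Daugavet property* ($A$-DP) if
$$\max_{\omega\in A}\|\mathrm{Id}+\omega T\|=1+\|T\|\qquad\text{for every rank-one operator }T.$$
By the usual convexity argument, it suffices to check this when $\|T\|=1$. The case $A=\{1\}$ is the Daugavet property (DP). The case $A=\mathbb T$ is the alternative Daugavet property (ADP) of Martín and Oikhberg [MO]. The case $A=\{\pm1\}$ is equivalent to the ADP of $X_{\mathbb R}$ (Lemma 1).

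### Previous results

Kadets, Martín and Payá [KMP, Problem 34] asked whether the ADP of $X_{\mathbb R}$ implies the DP of $X$. Huang and Xu [HX] answered in the negative. Using iterated finite-dimensional extensions, they built a separable space $X$ such that $X_{\mathbb R}$ has the ADP, together with one pair $x\in S_X$, $\phi\in S_{X^*}$ satisfying
$$\phi(x)=-1,\qquad \|\mathrm{Id}+\phi\otimes x\|\le 41/25 .$$
To my knowledge, this is the best previous result on the problem.

When $A$ is a subgroup, the $A$-DP is a case of the $G$-Daugavet property of Dantas, del Río and Raunig [DRR]. They obtained lower estimates for $\|\mathrm{Id}+T\|$ and showed that the $\mu_n$-DP is incompatible with the Radon–Nikodým property.

### New results

Throughout, $Y$ is an arbitrary separable Banach space containing a complemented copy of $L_1$, for example $Y=L_1$.

**Theorem A.**

1. *If $X_{\mathbb R}$ has the ADP, then $\|\mathrm{Id}+T\|\ge\sqrt2$ for every rank-one operator $T$ on $X$ of norm one.*
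2. *There is a space $X$ isomorphic to $Y$ such that $X_{\mathbb R}$ has the ADP and*
$$\inf_{\phi\in S_{X^*}}\|\mathrm{Id}+\phi\otimes x\|=\sqrt2\qquad\text{for every }x\in S_X .$$
*Moreover, some $x\in S_X$ and $\phi\in S_{X^*}$ satisfy $\phi(x)=-1$ and $\|\mathrm{Id}+\phi\otimes x\|=\sqrt2$.*

In particular, this space has no Daugavet points in the sense of [AHLP].

For nonempty closed sets $A,B\subseteq\mathbb T$, put
$$\gamma(A,B)=\max_{\theta\in\mathbb T}\ \min_{\omega\in A}\ \max_{\zeta\in B}|\theta\omega+\zeta| .$$
Then $\gamma(A,B)=2$ exactly when $\theta A\subseteq B$ for some $\theta\in\mathbb T$. Also, $\gamma(A,\{1\})=\max_{\theta\in\mathbb T}\operatorname{dist}(\theta,A)$, which equals $\sqrt2$ for $A=\{\pm1\}$.

**Theorem B.** *Let $A,B\subseteq\mathbb T$ be nonempty and closed.*

1. *The $A$-DP implies the $B$-DP if and only if $B$ contains a rotation of $A$.*
2. *There is a space $X$ isomorphic to $Y$ with the $A$-DP such that, for every $x\in S_X$,*
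$$\gamma(A,B)\le\inf_{\phi\in S_{X^*}}\max_{\zeta\in B}\|\mathrm{Id}+\zeta\,\phi\otimes x\|\le\max\Big\{\gamma(A,B),\frac{1+\sqrt5}2\Big\}.$$
3. *The least value of $\|\mathrm{Id}+T\|$, over all rank-one operators of norm one on all spaces of dimension at least two with the $A$-DP, is $\max\{1,\gamma(A,\{1\})\}$. It is attained on a space isomorphic to $Y$, with $-T$ a projection.*

The negative answer of [HX] is the case $A=\{\pm1\}$, $B=\{1\}$ of part 1. That part also shows that the $A$-DP implies the DP only when $A$ is a singleton, and that the $\mu_n$-DP implies the $\mu_m$-DP exactly when $n$ divides $m$. The sets $\{1,e^{it}\}$, $0<t\le\pi$, give continuum many pairwise incomparable properties between the DP and the ADP.

The DP implies the *strong diameter two property*: every finite convex combination of slices has diameter $2$ (see [ALN]). Even this consequence can fail when $X_{\mathbb R}$ has the ADP.

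**Theorem C.**

1. *If $X_{\mathbb R}$ has the ADP, then every slice of $B_X$ has diameter $2$, and every convex combination of slices has diameter at least $1+2/\pi$.*
2. *For every $\varepsilon>0$ there is a space $X$ isomorphic to $C[0,1]$ such that $X_{\mathbb R}$ has the ADP and some convex combination of slices has diameter less than $1+2/\pi+\varepsilon$. In fact, $X_{\mathbb R}$ has the super ADP of [LLMPR].*

Kadets, Martín and Merí [KMM, Section 4] considered the closed subgroup
$$G(X)=\{\omega\in\mathbb T:\ \|\mathrm{Id}+\omega T\|=\|\mathrm{Id}+T\|\text{ for all rank-one }T\}.$$
Their classification of norm equalities leads to the conditions $\mu_n\subseteq G(X)$ and $G(X)=\mathbb T$. They showed that $G(X)=\mathbb T$ does not imply the DP. I know of no earlier example in which $G(X)$ is finite and nontrivial. Our construction shows that all these conditions are distinct.

**Theorem D.** *For every $n\ge1$ there is a space $X$ isomorphic to $Y$ with $G(X)=\mu_n$.*

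From [HX] we take the idea of imposing a convex constraint that can always be respected by choosing a sign. We replace their inductive construction by an explicit quotient of $L_1$, on which $\|\mathrm{Id}+T\|$ is given by a formula for every rank-one $T$ (Proposition 4). Our perturbations on small sets follow the classical proofs of the DP for $L_1$ and $C(K)$.

We use two standard isomorphism theorems (see [AK]):

- *Pełczyński decomposition.* A complemented subspace of $L_1$ that contains a complemented copy of $L_1$ is isomorphic to $L_1$.
- *Milutin's theorem.* If $K$ is an uncountable compact metric space, then $C(K)$ is isomorphic to $C[0,1]$.

## 2. Two elementary lemmas

By [MO, Proposition 2.1], $X_{\mathbb R}$ has the ADP if and only if
$$\sup_{u\in S}\ \max_{\sigma=\pm1}\|z+\sigma u\|=2\qquad\text{for every }z\in S_X\text{ and every slice }S.\tag{1}$$
The super ADP of $X_{\mathbb R}$ is the same condition with $S$ ranging over all nonempty relatively weakly open subsets of $B_X$.

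**Lemma 1.** *$X_{\mathbb R}$ has the ADP if and only if $X$ has the $\{\pm1\}$-DP.*

*Proof.* Fix $f\in S_{X^*}$, $z\in S_X$ and $\sigma=\pm1$. If $u_n\in B_X$, $f(u_n)\to1$ and $\|u_n+\sigma z\|\to2$, then $\|\mathrm{Id}+\sigma f\otimes z\|=2$.

Conversely, suppose $u_n\in B_X$ and $\|u_n+\sigma f(u_n)z\|\to2$. After multiplying each $u_n$ by a unimodular scalar, we may assume $f(u_n)\ge0$. Then $f(u_n)\to1$ and $\|u_n+\sigma z\|\to2$. The lemma now follows from (1). ∎

**Lemma 2.** *If $X$ has the $A$-DP and $T$ has rank one and norm one, then $\max_{\zeta\in B}\|\mathrm{Id}+\zeta T\|\ge\gamma(A,B)$.*

*Proof.* Given $\theta\in\mathbb T$, choose $\omega\in A$ with $\|\mathrm{Id}+\omega\theta T\|=2$. There are $u_n\in B_X$ and $h_n\in B_{X^*}$ such that $h_n(u_n)\to1$ and $\omega\theta h_n(Tu_n)\to1$. Hence, for every $\zeta\in B$,
$$\|\mathrm{Id}+\zeta T\|\ge|1+\zeta\overline{\omega\theta}|=|\theta\omega+\zeta| .$$
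Since $\theta$ was arbitrary, the claim follows. ∎

These two lemmas prove part 1 of Theorem A and the lower bounds involving $\gamma$ in Theorem B.

## 3. A family of quotients of $L_1$

### The construction

Write $Y\cong Z\oplus L_1$ with $Z$ separable, possibly zero, and fix a bounded surjection $q:\ell_1\to Z$. The parameters of the construction are a number $c\ge1$ and a nonempty countable set $\Lambda\subseteq\mathbb T$.

Let $\Sigma$ be the disjoint union of the following *pieces*, each carrying Lebesgue measure:

- copies $I_i$ of $[0,1]$, for $i\ge0$;
- copies $Q_{i,\zeta}$ of $[0,1]^2$, for $i\ge0$ and $\zeta\in\Lambda$;
- copies $F_m$ of $[0,1]$, for $m\ge1$. These serve only to accommodate $Z$.

Group the pieces into *blocks* $\Sigma_i=I_i\cup\bigcup_\zeta Q_{i,\zeta}$, with all the $F_m$ added to $\Sigma_0$. We write $\Sigma_{<i}$ and $\Sigma_{\le i}$ for the corresponding unions of blocks.

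Put $L=L_1(\Sigma)$, which is isometric to $L_1$. For $h\in L_\infty(\Sigma)$ and $v\in L$, write $h(v)=\int hv$. Denote the restrictions of $h$ to $I_i$ and $Q_{i,\zeta}$ by $h_i$ and $h_{i,\zeta}$.

Set $x_0=-\mathbf 1_{I_0}$. For $i\ge1$, choose $x_i\in B_L$ supported in $\Sigma_{<i}$, in one of two ways:

- **Dense version** (used only when $c>1$): $\{x_i:i\ge1\}$ is dense in $B_L$.
- **Sparse version:** $x_i=0$ for all $i\ge1$.

To obtain the dense version, take a dense sequence in $B_L$ of functions supported on finitely many blocks, and insert zeros as needed.

Let $M$ be the $\ell_1$-sum of copies of $L_1$ indexed by the pairs $(i,\zeta)$. Define a bounded operator $J:M\to L$ as follows. For $g$ in the summand $(i,\zeta)$,
$$Jg=g^{Q_{i,\zeta}}-\frac1c\Big(g^{I_i}+\zeta\Big(\int_0^1g\Big)x_i\Big).$$
Here $g^{I_i}$ is $g$ placed on $I_i$, and $g^{Q_{i,\zeta}}$ is the function $(t,y)\mapsto g(t)$ placed on $Q_{i,\zeta}$. Finally, put
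$$N=\Big\{\sum_m a_m\mathbf 1_{F_m}:(a_m)\in\ker q\Big\},\qquad X=L/(JM+N).$$
The class of $v\in L$ in $X$ is written $[v]$. In the dense version, $\{[x_i]:i\ge1\}$ is dense in $B_X$.

**Lemma 3.**

(a) *The subspace $JM+N$ is closed, and $X$ is isomorphic to $Y$.*

(b) *$X^*$ is isometrically the subspace of $L_\infty(\Sigma)$ consisting of the $h\in N^\perp$ that satisfy, for every $i\ge0$,*
$$c\int_0^1h_{i,\zeta}(t,y)\,dy=h_i(t)+\zeta h(x_i)\qquad(\zeta\in\Lambda,\ \text{a.e. }t).\tag{$R_i$}$$

(c) *There is a constant $C$ such that $\operatorname{dist}(k,X^*)\le C\|J^*k\|$ for all $k\in N^\perp$.*

*Proof.* Define a contraction $P:L\to M$ by $(Pv)_{i,\zeta}(t)=\int_0^1v|_{Q_{i,\zeta}}(t,y)\,dy$. For $g$ in the summand $(i,\zeta)$,
$$g-PJg=\frac\zeta c\Big(\int_0^1 g\Big)Px_i .$$
Thus $\|\mathrm{Id}-PJ\|\le1/c<1$ in the dense version. In the sparse version $PJ=\mathrm{Id}$, because $Px_0=0$. In both cases $U=PJ$ is invertible, and $JU^{-1}P$ is a bounded projection with range $JM$ and kernel $\ker P$.

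Since $N$ is a closed subspace of $\ker P$, the sum $JM+N$ is closed and $X\cong(\ker P)/N$. Let $W$ consist of the $v\in\ker P$ with integral zero on every $F_m$. Then
$$\ker P=W\oplus\overline{\operatorname{span}}\{\mathbf 1_{F_m}:m\ge1\},\qquad\text{so}\qquad X\cong W\oplus(\ell_1/\ker q)\cong W\oplus Z .$$
The space $W$ is complemented in $L$ and contains the complemented subspace $L_1(I_0)$. Hence $W\cong L_1$, which proves (a).

Part (b) follows from $X^*=N^\perp\cap\ker J^*$ and the formula
$$(J^*h)_{i,\zeta}(t)=\int_0^1h_{i,\zeta}(t,y)\,dy-\frac1c\big(h_i(t)+\zeta h(x_i)\big).$$

For (c), note that $k-P^*(U^*)^{-1}J^*k$ lies in $\ker J^*$, because $U^*=J^*P^*$. It also lies in $N^\perp$, because $N\subseteq\ker P$. ∎

Relation $(R_i)$ involves only the values of $h$ on $\Sigma_{\le i}$, and membership in $N^\perp$ involves only $\Sigma_0$. We can therefore define functionals block by block. In particular, a bounded measurable function $k$ on $\Sigma_{\le\nu}$ can be extended by the recursive rule
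$$k=0\ \text{ on }I_j,\qquad k=\zeta k(x_j)/c\ \text{ on }Q_{j,\zeta}\qquad(j>\nu).\tag{2}$$
The extension satisfies $(R_j)$ for all $j>\nu$. If $|k|\le b$ on $\Sigma_{\le\nu}$, then by induction $|k|\le b/c$ on all later blocks.

### The norm formula

For $h\in B_{X^*}$ and a piece $\Pi$, define
$$D_\Pi(h)=\begin{cases}\{a\in\mathbb D:\ |a+\zeta h(x_i)|\le c\text{ for all }\zeta\in\Lambda\}&\text{if }\Pi=I_i,\\ \mathbb D&\text{otherwise.}\end{cases}$$
By the relations $(R_i)$, almost all values of $h$ on $\Pi$ lie in $D_\Pi(h)$. The next result shows that, as far as rank-one operators are concerned, this is the only restriction.

**Proposition 4.** *For all $f\in X^*$ and $z\in X$,*
$$\|\mathrm{Id}+f\otimes z\|=\sup|a+h(z)w|,$$
*where the supremum is over all $h\in B_{X^*}$, all pieces $\Pi$, all $a\in D_\Pi(h)$, and all $w$ in the essential range of $f|_\Pi$.*

*Proof.* Passing to the adjoint gives $\|\mathrm{Id}+f\otimes z\|=\sup_{h\in B_{X^*}}\|h+h(z)f\|_\infty$. This proves "$\le$".

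Both sides are $\|f\|$-Lipschitz in $z$. To prove "$\ge$", we may therefore assume that $z=[v]$ with $v$ supported on finitely many blocks. Fix $h,\Pi,a,w$ and $\varepsilon>0$. Choose $\nu$ so that $\Sigma_{\le\nu}$ contains $\Pi$ and the support of $v$. The set $E=\Pi\cap\{|f-w|<\varepsilon\}$ has positive measure.

For each $n$, we choose $E_n\subseteq E$ with $0<|E_n|\le1/n$ and modify $h|_{\Sigma_{\le\nu}}$ to a function $k_n$, as follows.

- **Case $\Pi=I_i$.** Take any such $E_n$. Replace $h$ by $a$ on $E_n$. For every $\zeta\in\Lambda$, replace $h$ by $(a+\zeta h(x_i))/c$ on $E_n\times[0,1]\subseteq Q_{i,\zeta}$. These constants lie in $\mathbb D$ because $a\in D_\Pi(h)$.
- **Case $\Pi=Q_{i,\zeta}$.** Take $E_n=E\cap([0,1]\times\Delta_n)$, where $\Delta_n$ is an interval of length $1/n$ chosen so that $|E_n|>0$. Replace $h$ by $a$ on $E_n$. This changes each integral in the variable $y$ by at most $2/n$.
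- **Case $\Pi=F_m$.** Take any such $E_n$ and replace $h$ by $a$ on $E_n$. Then add on $F_m$ the constant, of modulus at most $2/n$, that restores the integral over $F_m$.

Extend $k_n$ to $\Sigma$ by (2). In every case $k_n\in N^\perp$, $\|k_n\|_\infty\le1+2/n$, and $|k_n-a|\le2/n$ on $E_n$.

On each piece of $\Sigma_{\le\nu}$, we have $k_n\to h$ in measure. By dominated convergence, $k_n(u)\to h(u)$ for every $u\in L$ supported in $\Sigma_{\le\nu}$. This applies to $v,x_0,\dots,x_\nu$.

The function $h$ satisfies all the relations, and $k_n$ satisfies $(R_j)$ for $j>\nu$. The modifications above therefore give
$$\|J^*k_n\|\le\frac2n+\max_{j\le\nu}|k_n(x_j)-h(x_j)|\longrightarrow0 .$$
By Lemma 3(c), there are $g_n\in X^*$ with $\|g_n-k_n\|_\infty\to0$. Thus $\|g_n\|\le1+o(1)$ and $g_n(z)\to h(z)$. Looking at the values on $E_n$, we obtain
$$(1+o(1))\|\mathrm{Id}+f\otimes z\|\ge\|g_n+g_n(z)f\|_\infty\ge|a+h(z)w|-\varepsilon\|z\|-o(1).$$
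Let $n\to\infty$ and then $\varepsilon\to0$. ∎

We will repeatedly use the following consequence of convexity and $c\ge1$:
$$|a|\le1,\quad |a+b|\le c,\quad 0\le r\le1\quad\Longrightarrow\quad|a+rb|\le c.\tag{3}$$

**Corollary 5.** *If $c\ge\gamma(A,\overline\Lambda)$, where $\overline\Lambda$ is the closure of $\Lambda$, then $X$ has the $A$-DP.*

*Proof.* Let $f\in S_{X^*}$, $z\in S_X$ and $\varepsilon>0$. Choose $h\in S_{X^*}$ with $h(z)=1$. Choose a piece $\Pi$ and a point $w=|w|\theta$ in the essential range of $f|_\Pi$, with $\theta\in\mathbb T$ and $|w|>1-\varepsilon$.

We claim that $\omega\theta\in D_\Pi(h)$ for some $\omega\in A$. This is trivial unless $\Pi=I_i$. In that case write $h(x_i)=r\eta$ with $0\le r\le1$ and $\eta\in\mathbb T$. The definition of $\gamma$, applied at $\theta\bar\eta$, gives $\omega\in A$ with $|\omega\theta+\zeta\eta|\le c$ for all $\zeta\in\Lambda$. The claim follows from (3).

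Proposition 4, applied to $\omega f$, now gives
$$\|\mathrm{Id}+\omega f\otimes z\|\ge|\omega\theta+\omega w|>2-\varepsilon.\qquad∎$$

**Lemma 6.** *Suppose $\phi\in X^*$ equals a constant $r\in[0,1]$ on $I_i$, and $|\phi|\le c-1$ off $I_i$. Then $\|\mathrm{Id}+\zeta\,\phi\otimes[x_i]\|\le c$ for every $\zeta\in\overline\Lambda$.*

*Proof.* By continuity we may assume $\zeta\in\Lambda$. Let $h\in B_{X^*}$ and consider the function $h+\zeta h(x_i)\phi$. Off $I_i$, its modulus is at most $1+(c-1)=c$. On $I_i$ it equals $h_i+r\zeta h(x_i)$, whose modulus is at most $c$ almost everywhere by $(R_i)$ and (3). ∎

## 4. Proofs of Theorems A, B and D

### Proof of Theorem A, part 2

Take the dense version with $\Lambda=\{1\}$ and $c=\sqrt2$. By Corollary 5 and Lemma 1, $X_{\mathbb R}$ has the ADP. In view of part 1, only upper bounds remain to be proved.

Put $s=\sqrt2-1$. The proof rests on the two identities
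$$s=c-1,\qquad cs=1-s .$$
Suppose $\phi$ has been defined on $\Sigma_{\le i}$ with $|\phi|\le1$. Extend it recursively by
$$\phi=-s\,\phi(x_j)\ \text{ on }I_j,\qquad \phi=s\,\phi(x_j)\ \text{ on }Q_{j,1}\qquad(j>i).\tag{4}$$
Since $cs=1-s$, the extension satisfies $(R_j)$ for all $j>i$. By induction, $|\phi|\le s=c-1$ on all the new blocks.

*An attaining pair.* Put $\phi=\mathbf 1_{I_0}$ on $\Sigma_0$ and extend by (4). Then $\phi\in N^\perp$ and $\phi(x_0)=-1$, so $(R_0)$ reads $0=1-1$. Hence $\phi\in S_{X^*}$. Since $\|x_0\|_1=1$ and $|\phi(x_0)|=1$, the vector $x=[x_0]$ has norm one. Lemma 6 gives $\|\mathrm{Id}+\phi\otimes x\|\le\sqrt2$.

*An arbitrary point.* Let $x\in S_X$ and $0<\varepsilon<1$. Choose $i\ge1$ with $\|x-[x_i]\|<\varepsilon$, and put $r=\|[x_i]\|\in(1-\varepsilon,1]$. Choose $h\in S_{X^*}$ with $h(x_i)=r$. Define
$$\phi=-sh\ \text{ on }\Sigma_{<i},\qquad \phi=r\ \text{ on }I_i,\qquad \phi=sr\ \text{ on }Q_{i,1},$$
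and extend by (4).

Membership in $N^\perp$ and the relations $(R_j)$ for $j<i$ are inherited from $h$. Since $\phi(x_i)=-sr$, relation $(R_i)$ reads $csr=r-sr$, which is true. Thus $\phi\in X^*$, $r\le\|\phi\|\le1$, and $|\phi|\le c-1$ off $I_i$. Lemma 6 gives $\|\mathrm{Id}+\phi\otimes[x_i]\|\le\sqrt2$.

For $\psi=\phi/\|\phi\|$ we conclude that
$$\|\mathrm{Id}+\psi\otimes x\|\le\sqrt2+\|\psi-\phi\|+\|x-[x_i]\|<\sqrt2+2\varepsilon.\qquad∎$$

### Proof of Theorem B

*Part 2.* Take the dense version, with $\Lambda$ a countable dense subset of $B$ and
$$c=\max\{\gamma(A,B),(1+\sqrt5)/2\}.$$
By Corollary 5, $X$ has the $A$-DP. The lower bound is Lemma 2.

For $i\ge1$, define
$$\phi^{(i)}=0\ \text{ on }\Sigma_{<i},\qquad \phi^{(i)}=1\ \text{ on }I_i,\qquad \phi^{(i)}=1/c\ \text{ on every }Q_{i,\zeta},$$
and extend by (2). Since $\phi^{(i)}(x_i)=0$, all the relations hold. So $\phi^{(i)}\in S_{X^*}$, and $|\phi^{(i)}|\le1/c$ off $I_i$. Because $c\ge(1+\sqrt5)/2$, we have $1/c\le c-1$. Lemma 6 gives
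$$\|\mathrm{Id}+\zeta\,\phi^{(i)}\otimes[x_i]\|\le c\qquad(\zeta\in\overline\Lambda).\tag{5}$$
The upper bound follows because $\overline\Lambda=B$ and the $[x_i]$ are dense in $B_X$.

*Part 1.* If $\theta A\subseteq B$, applying the $A$-DP to $\theta T$ gives the $B$-DP. If $B$ contains no rotation of $A$, then $\gamma(A,B)<2$, and the space in part 2 fails the $B$-DP.

*Part 3.* In dimension at least two, $T$ has a nontrivial kernel, so $\|\mathrm{Id}+T\|\ge1$. Together with Lemma 2, this gives the lower bound.

For attainment, take the sparse version with $\Lambda=\{1\}$ and $c=\max\{1,\gamma(A,\{1\})\}$. It has the $A$-DP by Corollary 5. The function $\phi=\mathbf 1_{I_0}$ belongs to $S_{X^*}$, and $\phi(x_0)=-1$. Hence $T=\phi\otimes[x_0]$ has norm one and $-T$ is a projection. Lemma 6 gives $\|\mathrm{Id}+T\|\le c$. ∎

### Proof of Theorem D

Take the dense version with $\Lambda=\mu_n$ and $c=2\cos\frac{\pi}{6n}\in[\sqrt3,2)$. Every set $D_\Pi(h)$ is invariant under multiplication by $\mu_n$. Since $|a+h(z)\omega w|=|\bar\omega a+h(z)w|$, Proposition 4 shows that $\mu_n\subseteq G(X)$.

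Suppose that the group $G(X)$ contains some $\omega_0$ with $\omega_0^n\ne1$. Then some power $\omega$ of $\omega_0$ satisfies $\operatorname{Re}\omega^n\le0$. The angular distance from $\omega$ to $\mu_n$ is at least $\pi/(2n)$, so
$$|\omega+\zeta|\le2\cos\frac{\pi}{4n}\le c\qquad(\zeta\in\mu_n).$$
Choose $i\ge1$ with $r=\|[x_i]\|>c-1$, and $h\in S_{X^*}$ with $h(x_i)=r$. By (3), $\omega\in D_{I_i}(h)$.

Let $T=\phi^{(i)}\otimes[x_i]$, with $\phi^{(i)}$ defined as in the previous proof. Estimate (5) applies, since $c\ge(1+\sqrt5)/2$. Combining it with Proposition 4 gives
$$\|\mathrm{Id}+\omega T\|\ge|\omega+r\omega|=1+r>c\ge\|\mathrm{Id}+T\| .$$
This contradicts $\omega\in G(X)$. ∎

## 5. Proof of Theorem C

For a nonempty compact set $\Omega\subseteq\mathbb C$ and $\theta\in\mathbb T$, write $p_\Omega(\theta)=\max_{a\in\Omega}\operatorname{Re}(\bar\theta a)$. Integrals over $\mathbb T$ are taken with respect to arc length.

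### Part 1: the lower bounds

We first note that for every $z\in X$, every slice $S$ and every $\varepsilon>0$, there are $u\in S$ and $\sigma=\pm1$ with
$$\|z+\sigma u\|>\|z\|+1-\varepsilon.\tag{6}$$
This is clear for $z=0$. Otherwise, apply (1) to $z/\|z\|$. A norming functional for $z/\|z\|+\sigma u$ then has real part close to $1$ on both summands, which gives (6).

Let $\sum_{j=1}^m\lambda_jS_j$ be a convex combination of slices, and fix $n$. Apply (6) successively to the $mn$ slices $\bar\theta S_j$, where $\theta\in\mu_n$ and $j\le m$. This produces $u_{j,\theta}\in S_j$ and signs $\sigma_{j,\theta}$ with
$$\Big\|\sum_{j,\theta}\sigma_{j,\theta}\bar\theta\,u_{j,\theta}\Big\|>mn-\frac1n .$$
A norming functional $h_n\in S_{X^*}$ for this sum satisfies
$$\operatorname{Re}\big(\sigma_{j,\theta}\bar\theta\,h_n(u_{j,\theta})\big)>1-\frac1n\qquad\text{for all }j\le m,\ \theta\in\mu_n.\tag{7}$$

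Pass to a subsequence along which, for each $j$, the closures of the sets $h_n(S_j)\subseteq\mathbb D$ converge in the Hausdorff metric. Let $\Omega_j$ be the intersection of the limit set with $\mathbb T$. Then $\Omega_j$ is closed, and (7) gives
$$\Omega_j\cup(-\Omega_j)=\mathbb T .$$
Since the $h_n$ are contractions,
$$\operatorname{diam}\sum_j\lambda_jS_j\ge\operatorname{diam}\sum_j\lambda_j\Omega_j .$$

The circle is connected, so $\Omega_j$ meets $-\Omega_j$. Thus $\operatorname{diam}\Omega_j=2$. Taking $m=1$ proves the assertion about slices.

The complement $\mathbb T\setminus\Omega_j$ is disjoint from its negative. It is therefore a union of disjoint open arcs of total length $\tau\le\pi$. On $\Omega_j$ we have $p_{\Omega_j}=1$. On a complementary arc of length $\ell\le\pi$, the integral of $p_{\Omega_j}$ is $2\sin(\ell/2)\ge2\ell/\pi$. Hence
$$\int_{\mathbb T}p_{\Omega_j}\ge2\pi-\tau+\frac{2\tau}{\pi}\ge\pi+2 .$$
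The diameter of a planar set is at least its mean width, so
$$\operatorname{diam}\sum_j\lambda_j\Omega_j\ge\frac1{2\pi}\int_{\mathbb T}\sum_j\lambda_j\big(p_{\Omega_j}(\theta)+p_{\Omega_j}(-\theta)\big)\ge1+\frac2\pi.\qquad∎$$

### Part 2: sharpness

Fix $0<\alpha<1$ and put $\beta=\sqrt{1-\alpha^2}$. For $\xi\in\mathbb C$, consider the affine map
$$\Phi_\xi(a)=\beta\xi-\alpha a .$$
It is a strict contraction of $\mathbb C$ with fixed point $\xi_*=\beta\xi/(1+\alpha)$. For $|\xi|\le1$, let $D_\xi=\{a\in\mathbb D:\Phi_\xi(a)\in\mathbb D\}$. We need two facts.

**(F1)** $\Phi_\xi(D_\xi)\subseteq D_\xi$. Indeed, for $a\in\mathbb D$,
$$|\Phi_\xi(\Phi_\xi(a))|=|\beta(1-\alpha)\xi+\alpha^2a|\le1-\alpha+\alpha^2\le1 .$$

**(F2)** For every $\theta\in\mathbb T$, at least one of $\pm\theta$ lies in $D_\xi$. Indeed,
$$|\Phi_\xi(\theta)|^2+|\Phi_\xi(-\theta)|^2=2(\beta^2|\xi|^2+\alpha^2)\le2 .$$

Let $K$ be the one-point compactification of the disjoint union of the cubes $K_n=[0,1]^n$, $n\ge1$. For $f\in C(K)$, write $f_n=f|_{K_n}$ and $\phi(f)=f_1(0)$. Define
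$$X=\{f\in C(K):\ f_{n+1}(t,0)=\beta\phi(f)-\alpha f_n(t)\ \text{ for all }n\ge1,\ t\in K_n\},$$
with the supremum norm. Letting $n\to\infty$ shows that $f(\infty)=\xi_*$ whenever $f\in X$ and $\xi=\phi(f)$.

**Step 1: $X$ is isomorphic to $C[0,1]$.** Let $O$ be the disjoint union of the sets $O_n=[0,1]^{n-1}\times(0,1]$. For $f\in X$, put
$$d_n(t,y)=f_n(t,y)-f_n(t,0)\qquad(t\in[0,1]^{n-1},\ y\in[0,1]).$$
Then $f\mapsto(\phi(f),(d_n)_n)$ is a bounded operator from $X$ to $\mathbb C\oplus C_0(O)$.

This operator is bijective. Given $(\xi,(d_n)_n)$, the only possible preimage is
$$f_1=\xi+d_1,\qquad f_{n+1}(t,y)=\Phi_\xi(f_n(t))+d_{n+1}(t,y).$$
We have $\|f_{n+1}-\xi_*\|_\infty\le\alpha\|f_n-\xi_*\|_\infty+\|d_{n+1}\|_\infty$ and $\|d_n\|_\infty\to0$. Hence $\|f_n-\xi_*\|_\infty\to0$, and these formulas do define an element of $X$.

So $X\cong\mathbb C\oplus C_0(O)\cong C(O\cup\{\infty\})$, and Milutin's theorem applies.

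**Step 2: $X_{\mathbb R}$ has the super ADP.** Let $z\in S_X$, $f\in B_X$ and $\delta>0$, and put $\xi=\phi(f)$. Since $O$ is dense in $K$, there are $n\ge1$, a nonempty open set $V\subseteq O_n$ and $\theta\in\mathbb T$ such that $\operatorname{Re}(\bar\theta z)>1-\delta$ on $V$. By (F2), choose $\sigma=\pm1$ with $a=\sigma\theta\in D_\xi$.

Take continuous functions $b_k:K_n\to[0,1]$, $k\ge1$, with maximum $1$ and pairwise disjoint supports contained in $V$. Let $g^k$ agree with $f$ on $K_1,\dots,K_{n-1}$ and at $\infty$. On the remaining cubes, put
$$g^k_{n+j}(t,y)=(1-b_k(t))f_{n+j}(t,y)+b_k(t)\Phi_\xi^{\,j}(a)\qquad(j\ge0,\ t\in K_n,\ y\in[0,1]^j),$$
where $\Phi_\xi^{\,j}$ is the $j$-th iterate. Then $g^k\in B_X$, for the following reasons.

- It is continuous at $\infty$, because $\Phi_\xi^{\,j}(a)\to\xi_*=f(\infty)$.
- The function $b_k$ vanishes where the last coordinate is zero. Hence $\phi(g^k)=\xi$, and the relation between levels $n-1$ and $n$ (if $n>1$) is preserved.
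- The later relations are preserved because $\Phi_\xi$ is affine.
- By (F1), $\|g^k\|\le1$.

The bounded sequence $g^k-f$ tends to zero pointwise on $K$, hence weakly. At a point $t\in V$ with $b_k(t)=1$, we have
$$|z(t)+\sigma g^k(t)|=|z(t)+\theta|>2-\delta .$$
Thus every relative weak neighbourhood of $f$ in $B_X$ contains some $g$ with $\|z+\sigma g\|>2-\delta$. This proves the super ADP, and in particular (1).

**Step 3: a small convex combination of slices.** Since $|\beta-\alpha|\le1$, we have $1\in D_1$. By (F1), the constants $f_n=\Phi_1^{\,n-1}(1)$ define $f\in B_X$ with $\phi(f)=1$. Hence $\|\phi\|=1$, and
$$S=\{f\in B_X:\operatorname{Re}\phi(f)>\beta\}$$
is a slice. For $f\in S$ and $t\in K_n$,
$$1\ge\operatorname{Re}f_{n+1}(t,0)>\beta^2-\alpha\operatorname{Re}f_n(t),$$
so $\operatorname{Re}f_n(t)>-\alpha$. Therefore every value of $f$ lies within distance $\alpha$ of the half-disc $H=\{a\in\mathbb D:\operatorname{Re}a\ge0\}$.

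The function $p_H$ is $1$-Lipschitz. It equals $1$ on the right half-circle and $|\operatorname{Im}\theta|$ on the left, so $\int_{\mathbb T}p_H=\pi+2$.

Consider the convex combination of slices $C_m=\frac1m\sum_{\zeta\in\mu_m}\zeta S$. For $u\in C_m$, $t\in K$ and $\theta\in\mathbb T$, comparison of a Riemann sum with the integral gives
$$\operatorname{Re}(\bar\theta u(t))\le\alpha+\frac1m\sum_{\zeta\in\mu_m}p_H(\theta\bar\zeta)\le\alpha+\frac{\pi+2}{2\pi}+\frac\pi m .$$
The right-hand side therefore bounds $\|u\|$, and
$$\operatorname{diam}C_m\le1+\frac2\pi+2\alpha+\frac{2\pi}m .$$
Taking $\alpha$ small and $m$ large completes the proof. ∎

## 6. Remaining questions

Let $X$ be a complex space such that $X_{\mathbb R}$ has the ADP. Two questions are not settled here.

1. Must every nonempty relatively weakly open subset of $B_X$ have diameter $2$?
2. Must $X$ be isomorphic to a space with the Daugavet property?
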